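\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\e{\varepsilon}
\def\Z{\mathbb{Z}}
\def\G{\Gamma}
\def\wFP{{\rm wFP}}
\def\ab{{\rm ab}}
\def\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A Direct Approach to Binary Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Bridson's theorem on the rank,
co-nilpotency and finiteness properties of the binary subgroups $B_0(m)$ and
$B_1(m)$ of a direct power of a free group. The proof uses neither the 1-2-3
Theorem nor any virtual surjection theorem. Finite presentability follows from
two classical facts: central extensions of free groups split, and group rings of
finitely generated nilpotent groups are Noetherian. The estimates for the
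co-nilpotency class are replaced by an exact formula.
\end{abstract}

\maketitle

\section{Introduction}
It is easy to write down generators for a subgroup of a direct product of free
groups, and usually hard to read off the properties of the subgroup from them.
The binary subgroups introduced by Bridson \cite{B} illustrate this. They are
defined using only the binary digits of $1,\dots,m$, but the proof of their
basic properties calls on several substantial theorems about subdirect products.
The purpose of this article is to establish those properties directly.

\subsection{The groups $B_0(m)$ and $B_1(m)$}
Let $F$ be the free group on $a_1,\dots,a_r$, where $r\ge2$. For $g\in F$ and
$v\in\Z^m$, put
$$g^v=(g^{v(1)},\dots,g^{v(m)})\in F^m.$$
Write the binary expansion of an integer $x\ge0$ as $x=\sum_j\e_j(x)2^j$, and
let $\ell=\lfloor1+\log_2m\rfloor$. We regard $\e_j$ as the vector
$(\e_j(1),\dots,\e_j(m))$ and set $\one=(1,\dots,1)$. Then
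$$B_0(m)=\langle a_i^{\e_j}\mid 1\le i\le r,\ 0\le j<\ell\rangle,\qquad
B_1(m)=\langle B_0(m),a_1^{\one},\dots,a_r^{\one}\rangle.$$

We write $d(G)$ for the least number of generators of a group $G$, and
$G=\gamma_1(G),\gamma_2(G),\dots$ for its lower central series. Homology has
integer coefficients unless others are shown. Type $\wFP_k$ means that every
subgroup of finite index has finitely generated homology in each degree up
to $k$.

\begin{theorem}[{Bridson \cite[Theorem 1.1]{B}}]\label{t:main}
Let $r\ge2$ and $m\ge3$. Then
\begin{enumerate}
\item $d(B_0(m))=r\lfloor1+\log_2m\rfloor$;
\item $d(B_1(m))=r\lfloor2+\log_2m\rfloor$;
\item $\gamma_{m-1}(F^m)\subseteq B_0(m)$;
\item $\gamma_c(F^m)\subseteq B_1(m)$ for $c=\lceil(m-1)/2\rceil$;
\item $B_0(m)$ has a finite presentation and fails to be of type $\wFP_3$;
\item $B_1(m)=F^m$ when $m\le4$;
\item when $m\ge5$, the group $B_1(m)$ has a finite presentation, is of type
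$\wFP_3$, and fails to be of type $\wFP_4$;
\item for each $c\ge1$ there is a polynomial $p_c$ of degree $c$ such that, when
$m>p_c(\log_2m)$, no subgroup of finite index $D_0<F^m$ satisfies
$\gamma_c(D_0)\subseteq B_1(m)$.
\end{enumerate}
\end{theorem}

Items (3), (4), (6) and (8) will all be read off from one sharper statement.

\begin{theorem}\label{t:class}
Let $m\ge3$ and $c\ge1$, and let $(B,k)$ be $(B_0(m),2)$ or $(B_1(m),3)$. The
following are equivalent:
\begin{enumerate}
\item[(a)] $m\le k2^c-2$;
\item[(b)] $\gamma_c(F^m)\subseteq B$;
\item[(c)] $\gamma_c(D_0)\subseteq B$ for some subgroup of finite index
$D_0<F^m$.
\end{enumerate}
\end{theorem}

In the terminology of \cite{B}, the co-nilpotency class of $B$ is therefore
exactly $\lceil\log_2\frac{m+2}{k}\rceil-1$.

\subsection{Relation to earlier work}
Bridson examines the projections of the two groups to small sets of factors and
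then quotes three results. Finite presentability comes from the VSP Theorem of
Bridson, Howie, Miller and Short \cite{BHMS}, which rests on an asymmetric form
of the 1-2-3 Theorem \cite{BBMS}. Type $\wFP_3$ comes from Kuckuck's work on
fibre products \cite{K1}. The negative assertions in (5) and (7) come from
Kochloukova's theorem on subdirect products of limit groups \cite{Koch}.

The positive assertions in (5) and (7) now also follow from the Virtual
Surjection Theorem of Cohen and Shusterman \cite{CS}, which gives the stronger
conclusion that $B_1(m)$ is of type ${\rm F}_3$. Their proof uses Wall
resolutions and takes finite presentability from \cite{BHMS}. A second proof of
that theorem, by Kuckuck \cite{K2}, uses $\Sigma$-invariants and Novikov
homology.

We assume none of these results. The main simplification is in the proof of
finite presentability (Proposition \ref{p:fp}). We keep the induction on the
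number of factors from \cite{BHMS}, and we begin with the conjugation and
commutation relations familiar from \cite{BBMS}. The hard part of the 1-2-3
Theorem is to derive the remaining relators from identities among relations,
that is, from a second homotopy module. We avoid that step: the remaining
relators form a direct factor of a normal subgroup whose abelianization is a
Noetherian module.

The two homological assertions are proved by one calculation each. The
techniques here are traditional: Proposition \ref{p:wfp} is a spectral sequence
argument of the kind found in \cite{Koch,K1} (compare also
\cite[Theorem 1.3]{K2}), and Proposition \ref{p:not} is modelled on the examples
of Stallings and Bieri \cite{St,Bi}. The commutator identity behind Theorem
\ref{t:class} is standard in the theory of Host--Kra cube groups \cite{HK,C},
and the use of unitriangular matrices to detect commutators goes back to Magnus.
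The elementary observations in Section \ref{s:tuples}, and the choice of
coordinates in \eqref{e:rel}, are Bridson's; we include their proofs.

\medskip
Section \ref{s:prelim} lists the classical facts that we assume and proves a
lemma about commutators. Section \ref{s:fin} deals with finiteness properties.
Both theorems are proved in Section \ref{s:proof}, and Section \ref{s:last}
comments on the scope of the method.

\section{Preliminaries}\label{s:prelim}

Let $L_x\cong F$ denote the $x$-th factor of $F^m$. For
$I\subseteq\{1,\dots,m\}$, let $F^I=\prod_{x\in I}L_x$, and let $\pi_I$ and
$\pi_x$ be the projections of $F^m$ to $F^I$ and $L_x$. Our commutator
conventions are $[g,h]=ghg^{-1}h^{-1}$ and
$[g_1,\dots,g_c]=[g_1,[g_2,\dots,g_c]]$, with $[g]=g$. The commutators of this
form with $c$ entries generate $\gamma_c(F)$.

\subsection{Nilpotent groups}
We use the Nielsen--Schreier theorem, the K\"unneth formula, the
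Lyndon--Hochschild--Serre spectral sequence \cite{Br}, and the following textbook
facts \cite{R}.
\begin{enumerate}
\item[(A)] If $G$ is finitely generated and $G/N$ is finitely presented, then
$N$ is the normal closure of a finite set. In particular, $N^\ab$ is a finitely
generated $\Z G$-module.
\item[(B)] If $Q$ is finitely generated and virtually nilpotent, then every
subgroup of $Q$ is finitely presented.
\item[(C)] (P.~Hall \cite{H}) For such $Q$, the ring $\Z Q$ is Noetherian.
\end{enumerate}
By (C), a finitely generated $\Z Q$-module $M$ has a resolution by free modules
of finite rank. Hence each $H_p(Q;M)$ is a finitely generated abelian group.

\subsection{Commutators and products of rows}
Let $E$ be a set of vectors in $\{0,1\}^m$, which we call \emph{rows}, and let
$B=\langle a_i^e\mid 1\le i\le r,\ e\in E\rangle$. For each row $e$ the map
$g\mapsto g^e$ is a homomorphism, so $g^e\in B$ for all $g\in F$.

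Multiply vectors coordinatewise, and let $V_c<\Z^m$ be the additive subgroup
spanned by the products of $c$ rows, repetitions allowed. Then
$V_iV_j\subseteq V_{i+j}$. Since $e^2=e$ for each row, we also have
$V_1\subseteq V_2\subseteq\cdots$.

\begin{lemma}\label{l:rows} Let $c\ge1$.
\begin{enumerate}
\item If $g=[g_1,\dots,g_c]\in F$ and $v\in V_c$, then $g^v\in B$. In
particular, if $V_c=\Z^m$ then $\gamma_c(F^m)\subseteq B$.
\item If $\gamma_c(D_0)\subseteq B$ for some subgroup of finite index $D_0<F^m$,
then $\Z^m/V_c$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A commutator with a trivial entry is trivial, so
$$g^{e_1\cdots e_c}=[g_1^{e_1},\dots,g_c^{e_c}]\in B$$
for all rows $e_1,\dots,e_c$. The claim follows because $v\mapsto g^v$ is a
homomorphism.

(2) Let $J$ be the upper unitriangular Jordan block of size $c$, and let
$u\in\Z^c$ be the column vector $(0,\dots,0,1)^T$. Represent $F$ by
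unitriangular matrices of size $c+1$, setting
$$\rho(a_1)=\begin{pmatrix}J&0\\0&1\end{pmatrix},\qquad
\rho(a_2)=\begin{pmatrix}{\rm Id}&u\\0&1\end{pmatrix},\qquad
\rho(a_i)={\rm Id}\quad(i>2).$$
For $b=(b_1,\dots,b_m)\in B$ and $i<j$, let $\rho_{ij}(b)\in\Z^m$ be the list of
the $(i,j)$-entries of $\rho(b_1),\dots,\rho(b_m)$. We claim that
$\rho_{ij}(b)\in V_{j-i}$. If $b=g^e$ with $g\in F$ and $e\in E$, then
$\rho_{ij}(b)$ is a multiple of $e$. Every element of $B$ is a product of such
elements, and the claim passes to products because
$$\rho_{ij}(bb')=\rho_{ij}(b)+\rho_{ij}(b')
+\sum_{i<h<j}\rho_{ih}(b)\rho_{hj}(b').$$

Choose $n\ge1$ so that $D_0$ contains all $n$-th powers, and let
$w=[a_1^n,\dots,a_1^n,a_2^n]$, with $c$ entries. The upper right block of
$\rho(w)$ is
$$n(J^n-{\rm Id})^{c-1}u=(n^c,0,\dots,0)^T.$$
The copy of $w$ in $L_x$ lies in $\gamma_c(D_0)\subseteq B$, and $\rho_{1,c+1}$
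sends it to $n^c$ times the $x$-th standard basis vector. Thus
$n^c\Z^m\subseteq V_c$.
\end{proof}

\section{Finiteness properties and coordinate projections}\label{s:fin}

\subsection{Finite presentation}

\begin{proposition}\label{p:fp}
Let $m\ge2$. If $S<F^m$ contains $\gamma_c(F^m)$ for some $c$ and projects onto
every pair of factors, then $S$ is finitely presented.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=2$ being trivial. Let
$$K=S\cap\ker\pi_m\qquad\text{and}\qquad R=S\cap L_m.$$
These normal subgroups of $S$ commute and intersect trivially. The groups $R$
and $S/K\cong F$ are free, and $Q=S/KR$ is a quotient of $F/\gamma_c(F)$. The
group $S/R$ is the projection of $S$ to $F^{m-1}$, so it is finitely presented
by induction.

First, $K$ is finitely generated. Indeed, $K$ projects onto $L_x$ for each
$x<m$, so by (A) and (B) there is a finite set $X\subset K$ that projects to a
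generating set of each such $L_x$, contains normal generators for
$\gamma_c(L_x)$ in $L_x$, and generates $K$ modulo $\gamma_c(F^{m-1})$. The
first two conditions give $\gamma_c(F^{m-1})\subseteq\langle X\rangle$, and the
third then gives $\langle X\rangle=K$.

Next we approximate $S$ by a finitely presented group. Lift a basis of $S/K$ to
a set $T\subset S$. Let $\G_0$ have generators $X\sqcup T$ and, for each
$u\in X$ and $t\in T^{\pm1}$, one relation that is valid in $S$ and expresses
$tut^{-1}$ as a word in $X$. The subgroup $\langle X\rangle<\G_0$ is normal and
the quotient is free on $T$, so $\langle X\rangle$ is the full preimage of $K$
under the epimorphism $\G_0\to S$. By (A), the preimage of $R$ is the normal
closure of a finite set $Y$. Add the relations $[u,y]=1$ for $u\in X$ and
$y\in Y$, which also hold in $S$. This gives a finitely presented group $\G$ and
an epimorphism $\G\to S$. It suffices to show that the kernel $W$ is the normal
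closure of a finite set.

Let $\widetilde K,\widetilde R<\G$ be the preimages of $K$ and $R$. The
centralizer of $\widetilde K$ is normal and contains $Y$, so it contains
$\widetilde R$. Hence $W=\widetilde K\cap\widetilde R$ is central in
$\widetilde R$. Since $\widetilde R/W\cong R$ is free,
$$\widetilde R\cong W\times R.$$
The natural $\G$-equivariant map $W\to\widetilde R^{\ab}$ is therefore
injective. Both $\widetilde K$ and $\widetilde R$ act trivially on
$\widetilde R^\ab$, so this is a $\Z Q$-module, and it is generated by the image
of $Y$. By (C), its submodule $W$ is finitely generated. In other words, $W$ is
the normal closure in $\G$ of a finite set.
\end{proof}

\subsection{Finitely generated homology}

\begin{proposition}\label{p:wfp}
Let $1\le k\le m$. If $S<F^m$ contains $\gamma_c(F^m)$ for some $c$ and projects
onto every $k$-tuple of factors, then $S$ is of type $\wFP_k$.
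\end{proposition}

\begin{proof}
Let $S_0<S$ have finite index. Then $G_x=\pi_x(S_0)$ has finite index in $L_x$,
so it is finitely generated. The subgroup $N_x=S_0\cap\gamma_c(L_x)$ is normal
in $G_x$ and has finite index in $\gamma_c(L_x)$. Thus $\gamma_c(G_x/N_x)$ is
finite, and its centralizer is a nilpotent subgroup of finite index in
$G_x/N_x$. Put $N=N_1\times\dots\times N_m$. By (A) and (B), each $N_x^\ab$ is a
finitely generated $\Z G_x$-module, and $Q=S_0/N<\prod_xG_x/N_x$ is finitely
generated and virtually nilpotent.

The groups $N_x$ are free, so the K\"unneth formula gives an isomorphism,
compatible with conjugation,
$$H_q(N)\cong\bigoplus_{|I|=q}\ \bigotimes_{x\in I}N_x^\ab.$$
The summand indexed by $I$ is a finitely generated module over
$\prod_{x\in I}G_x$. If $q\le k$, then $\pi_I(S_0)$ has finite index in this
product, so $H_q(N)$ is a finitely generated $\Z Q$-module. By (C), the terms
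with $q\le k$ in the spectral sequence
$$E^2_{p,q}=H_p(Q;H_q(N))\ \Longrightarrow\ H_{p+q}(S_0)$$
are finitely generated abelian groups. Hence $H_n(S_0)$ is finitely generated
for $n\le k$.
\end{proof}

\subsection{Infinitely generated homology}
Let $\alpha:F\to\Z$ be the exponent sum of $a_1$.

\begin{proposition}\label{p:not}
Let $I$ be a set of $n\ge1$ coordinates, choose signs $\lambda_x=\pm1$, and
define $\phi:F^I\to\Z$ by $\phi(g)=\sum_{x\in I}\lambda_x\alpha(g_x)$. If
$S<F^m$ contains $\gamma_c(F^m)$ for some $c$ and $\pi_I(S)\subseteq\ker\phi$,
then $H_n(S)$ is not finitely generated.
\end{proposition}

\begin{proof}
Let $P=\ker\phi$ and $A=\ker\alpha$. We may assume that $c\ge2$, so
$\gamma_c(F^I)\subseteq A^I\subseteq P$. The inclusion $\gamma_c(F^I)\to P$
factors through $S$, so it is enough to prove that the image $M$ of
$H_n(\gamma_c(F^I))\to H_n(P)$ has infinite rank. Conjugation makes $H_n(P)$ a
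$\Z[t^{\pm1}]$-module, with $g\in F^I$ acting as $t^{\phi(g)}$, and $M$ is a
submodule.

Consider the $F^I$-equivariant map
$$\mu:(A^\ab)^{\otimes n}=H_n(A^I)\longrightarrow H_n(P),$$
and put $\tau=\mu(\bar a_2\otimes\dots\otimes\bar a_2)$, where a bar denotes the
class in $A^\ab$. A classifying space for $P$ is the infinite cyclic cover,
determined by $\phi$, of a product of $n$ bouquets of $r$ circles. In this cover
$\tau$ is represented by a single $n$-cell, a lift of the product of the circles
labelled $a_2$. Its translates are distinct cells and there are no cells of
dimension $n+1$. So the classes $t^j\tau$, for $j\in\Z$, are linearly
independent.

The commutator $w=[a_1,\dots,a_1,a_2]$ with $c$ entries lies in $\gamma_c(F)$,
and $\bar w=(a_1-1)^{c-1}\bar a_2$ in the $\Z F$-module $A^\ab$. Therefore $M$
contains
$$\mu(\bar w\otimes\dots\otimes\bar w)=f\tau,\qquad\text{where }
f=\prod_{x\in I}(t^{\lambda_x}-1)^{c-1}\ne0.$$
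It follows that $M$ contains the linearly independent classes $t^jf\tau$, for
$j\in\Z$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

As in Theorem \ref{t:class}, let $(B,k)$ be $(B_0(m),2)$ or $(B_1(m),3)$. The
rows defining $B$ are $\e_0,\dots,\e_{\ell-1}$, together with $\one$ when $k=3$.
There are $\ell+k-2$ of them.

\subsection{Proof that $B$ projects onto $k$-tuples}\label{s:tuples}
Say that a set of coordinates $I$ is \emph{good} if $V_1$ projects onto $\Z^I$.
In that case $\pi_I(B)=F^I$, by Lemma \ref{l:rows}(1). A good set $I$ remains
good when a coordinate $x$ is added to it, provided that some $v\in V_1$
vanishes on $I$ and has $v(x)=1$.

Every singleton is good, since a positive integer has a non-zero digit. Every
pair $y<x$ is good, since some digit is $0$ in $y$ and $1$ in $x$. When $k=3$
every triple is good: some $\e_j$ is non-constant on the triple, and then one of
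$\e_j$ and $\one-\e_j$ is non-zero at exactly one of its members. Thus $B$
projects onto all $k$-tuples.

Starting from the good set $\{1,\dots,k\}$, we can also add the coordinates
$2^j$ for $2\le j<\ell$ in increasing order, taking $v=\e_j$. Hence
\begin{equation}\label{e:onto}
B\text{ maps onto }F^{\ell+k-2}.
\end{equation}

\subsection{Proof of Theorem \ref{t:class}}
For $1\le x<2^\ell$, let $|x|$ be the number of non-zero binary digits of $x$,
and let $v_x\in\Z^m$ be the product of those $\e_j$ with $\e_j(x)=1$. Then
$v_x(y)=0$ for $y<x$, and $v_x(x)=1$ if $x\le m$. So $v_1,\dots,v_m$ is a basis
of $\Z^m$, while $v_x=0$ for $x>m$. Expanding the identity
$\prod_{j<\ell}(\one-\e_j)=0$ gives
$$\one=\sum_{x=1}^m(-1)^{|x|+1}v_x.$$

The group $V_c$ is spanned by the $v_x$ with $|x|\le c$, together with $\one$
when $k=3$. Let $h$ be the number of $x\in\{1,\dots,m\}$ with $|x|>c$. If $k=2$,
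then $\Z^m/V_c\cong\Z^h$. If $k=3$, then $\Z^m/V_c$ is the quotient of $\Z^h$ by
one vector with entries $\pm1$. In both cases $\Z^m/V_c$ is trivial if
$h\le k-2$ and infinite otherwise.

The two smallest positive integers with more than $c$ non-zero digits are
$2\cdot2^c-1$ and $3\cdot2^c-1$. So $h\le k-2$ if and only if $m\le k2^c-2$.
Lemma \ref{l:rows} now gives (a)$\Rightarrow$(b) and (c)$\Rightarrow$(a), and
(b)$\Rightarrow$(c) is trivial. \qed

\subsection{The eight assertions}
The group $B$ is defined by $r(\ell+k-2)$ generators, and by \eqref{e:onto} it
maps onto a free abelian group of that rank. This proves (1) and (2).

Next we apply Theorem \ref{t:class}. Item (3) holds because $m\le2^m-2$. For
$c=\lceil(m-1)/2\rceil$ we have $m\le2c+1\le3\cdot2^c-2$, which gives (4). Item
(6) is the case $c=1$, $k=3$. For (8) we may take $p_c(t)=t^c+3\cdot2^c$,
whatever the value of $r$.

We now know that $B$ contains a term of the lower central series of $F^m$ and
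projects onto all $k$-tuples. By Propositions \ref{p:fp} and \ref{p:wfp}, it is
finitely presented and of type $\wFP_k$. Finally, every row $e$ of $B$ satisfies
\begin{equation}\label{e:rel}
\begin{aligned}
e(1)+e(2)-e(3)&=0&&\text{if }k=2,\\
e(2)-e(3)-e(4)+e(5)&=0&&\text{if }k=3\text{ and }m\ge5.
\end{aligned}
\end{equation}
Indeed, the non-zero restrictions of the rows to these coordinates are $(1,0,1)$
and $(0,1,1)$ in the first case, and $(0,1,0,1)$, $(1,1,0,0)$, $(0,0,1,1)$ and
$(1,1,1,1)$ in the second. Define $\phi$ as in Proposition \ref{p:not}, using
the $k+1$ coordinates and the signs in \eqref{e:rel}. Then $\phi\circ\pi_I$
vanishes on each generator $a_i^e$ of $B$, so $H_{k+1}(B)$ is not finitely
generated. This proves (5) and (7), and completes the proof of Theorem
\ref{t:main}. \qed

\section{Extensions and connections}\label{s:last}

\subsection{Other factors}
The proof of Proposition \ref{p:fp} uses the freeness of the factors, but its
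conclusion transfers to arbitrary finitely presented ones. In particular, the
following applies to the images of $B_0(m)$ and $B_1(m)$ in products of finitely
presented quotients of $F$. It is a case of the VSP Theorem \cite{BHMS}.

\begin{corollary}
Let $D=G_1\times\dots\times G_m$, where $m\ge2$ and each $G_x$ is finitely
presented. If $S<D$ contains $\gamma_c(D)$ for some $c$ and projects onto every
pair of factors, then $S$ is finitely presented.
\end{corollary}

\begin{proof}
Take $r$ large and write $G_x=L_x/R_x$. The preimage $\widetilde S<F^m$ of $S$
is finitely presented, by Proposition \ref{p:fp}. It projects onto each $L_x$,
so by (A) each $R_x$ is the normal closure in $\widetilde S$ of a finite set.
Hence $S=\widetilde S/\prod_xR_x$ is finitely presented.
\end{proof}

\subsection{Codes}
Bridson points out that the rows of $B_0(m)$ and $B_1(m)$ are related to
Hadamard codes. From that viewpoint, the groups $V_c$ are integral analogues of
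the Schur powers of a code; for $B_1(m)$ they correspond to punctured
Reed--Muller codes. Lemma \ref{l:rows} holds for every set of rows, so it bounds
the co-nilpotency class of other binary subgroups too, provided that the same
array is used for each $a_i$.

\subsection{Explicit presentations}
Our appeal to Hall's theorem shows that finitely many further relators suffice,
but does not name them. For the algorithms described in \cite{B}, which are not
part of Theorem \ref{t:main}, one should still use the effective 1-2-3 Theorem
of \cite{BHMS}. It would be interesting to find explicit generators for the
module $W$ of Proposition \ref{p:fp} when $S=B_0(m)$.

\end{document}
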